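\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\title{The spanning structure hierarchy of 3-connected planar graphs with small maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is prism-hamiltonian if its Cartesian product with $K_2$ is hamiltonian. The usual certificate for this property is a spanning good even cactus, but Lo found 3-connected planar prism-hamiltonian graphs that have none. We show that no class of planar graphs excluding a fixed planar minor can serve as certificates, even when the degrees are small: for every planar graph $N$, there are infinitely many 3-connected planar prism-hamiltonian graphs of maximum degree seven all of whose prism-hamiltonian spanning subgraphs have $N$ as a minor. We also obtain, with maximum degree seven, 3-connected planar graphs whose spanning good even cacti exist but are never subcubic, and 3-connected planar graphs that are not prism-hamiltonian. In the other direction, we prove that every 3-connected planar graph of maximum degree at most four has a spanning good even cactus.
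\end{abstract}

\section{Introduction}

Tutte showed that a 3-connected cubic planar graph need not be hamiltonian~\cite{Tutte1946}, whereas a 4-connected planar graph must be~\cite{Tutte1956}. Weaker spanning structures survive in the 3-connected case. Every 3-connected planar graph has a spanning tree of maximum degree at most three~\cite{Barnette}, and even a \emph{2-walk}, a spanning closed walk that meets no vertex more than twice~\cite{GR}.

A graph $G$ is \emph{prism-hamiltonian} if its \emph{prism} $G\square K_2$ has a Hamilton cycle. This property implies the existence of a 2-walk. A conjecture attributed to Rosenfeld and Barnette (see~\cite{Kaiser,Spacapan}) asserted that all 3-connected planar graphs have it. It holds for those that are cubic~\cite{Paulraja,Cada}, bipartite~\cite{BE}, or of minimum degree at least four~\cite{Spacapan4}, but \v{S}pacapan~\cite{Spacapan} disproved it in general. Ikegami, Maezawa and Zamfirescu~\cite{IMZ} then gave counterexamples of maximum degree 37 (the bound is quoted as 36 in~\cite{Spacapan4}).

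A connected graph is a \emph{good even cactus} if its blocks are edges and even cycles and no vertex lies in three blocks. Such graphs are prism-hamiltonian~\cite[Theorem~2.3]{ESS}, and most positive results are proved by finding one as a spanning subgraph. Lo~\cite{Lo} therefore considered the hierarchy
\begin{center}
Hamilton path $\Rightarrow$ spanning subcubic good even cactus\\
$\Rightarrow$ spanning good even cactus $\Rightarrow$ hamiltonian prism $\Rightarrow$ 2-walk,
\end{center}
and proved the following theorem. Its first part answers a question from~\cite{Spacapan}.

\begin{theorem}[\cite{Lo}]\label{thm:Lo}
Infinitely many $3$-connected planar graphs are prism-hamiltonian but have no spanning good even cactus. Infinitely many others have a spanning good even cactus but no subcubic one.
\end{theorem}

Two questions remain. First, could cacti be replaced by a richer class, such as series-parallel graphs or graphs of bounded treewidth, to certify every hamiltonian prism? Second, are large degrees necessary? Each of Lo's graphs has two vertices whose degrees are linear in its order, while every 3-connected cubic graph has a spanning subcubic good even cactus~\cite{Paulraja,Cada}.

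We answer the first question completely. Any prescribed planar graph can be forced as a minor of every prism-hamiltonian spanning subgraph (Theorem~\ref{thm:minor}), and of course no other graph can. Our examples have maximum degree seven. The same degree suffices for the second part of Theorem~\ref{thm:Lo} (Theorem~\ref{thm:subcubic}) and for counterexamples to the Rosenfeld--Barnette conjecture (Theorem~\ref{thm:cubic}), which improves the bound of~\cite{IMZ}. On the other hand, maximum degree four guarantees a spanning good even cactus (Theorem~\ref{thm:four}). Thus the least maximum degree at which the last two implications above become strict is five, six or seven. We have not been able to decide which.

\begin{problem}
Does every 3-connected planar graph of maximum degree at most six have a spanning good even cactus?
\end{problem}

Our construction combines the classical count of vertices against faces in a triangulation with \v{S}pacapan's idea~\cite{Spacapan} of obstructing a Hamilton path in a prism by an odd cycle. It also uses Tutte's fragment~\cite{Tutte1946}. The proof of Theorem~\ref{thm:four} works with chains of blocks, as in~\cite{GR,Spacapan4}, and uses a parity argument for three paths that is familiar from the cubic case~\cite{Paulraja,Cada}.

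We end with some notation. We write $V(K_2)=\{\alpha,\beta\}$. The two copies of $G$ in $G\square K_2$ are its \emph{layers}, and $(v,\alpha)(v,\beta)$ is the \emph{vertical edge} at $v$. A single vertex counts as a good even cactus. A vertex is \emph{free} in a graph if it lies in at most one block. For distinct vertices $p,q$ of a connected graph $Q$, we let $Q[p,q]$ be the smallest connected union of blocks containing both. If $Q=Q[p,q]$, then $Q$ is a \emph{chain} from $p$ to $q$. If $Q$ is an induced subgraph of $G$, then $Q+v$ is the subgraph induced by $V(Q)\cup\{v\}$.

\section{Results}

A \emph{fragment} is a graph obtained from a 3-connected plane graph by deleting a vertex of degree three. The neighbours of that vertex are the \emph{ports}. To \emph{substitute} a fragment for a vertex of degree three, we delete the vertex and match its three neighbours to the ports. It is standard that this preserves 3-connectivity and planarity, whichever matching is used. The \emph{cube fragment} is the 3-cube with three consecutive vertices of a face as ports.

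Take the icosahedron on the vertices $a_i,b_i,c_i,d_i$ $(i\in\mathbb Z_3)$ whose faces are $a_0a_1a_2$, $d_0d_1d_2$ and
\[
a_ia_{i+1}b_i,\quad a_ib_ic_i,\quad a_{i+1}b_ic_{i+1},\quad b_ic_id_i,\quad b_ic_{i+1}d_i,\quad c_{i+1}d_id_{i+1}\qquad(i\in\mathbb Z_3).
\]
The four faces $a_ib_ic_i$ and $d_0d_1d_2$ partition its vertex set. Into each of these four faces, say $pqr$, insert the following \emph{cap}.
\begin{itemize}
\item Add a triangle $p'q'r'$, and join $p'$ to $q,r$, join $q'$ to $p,r$, and join $r'$ to $p,q$.
\item Add a vertex $w$ adjacent to $p',q',r'$.
\item Add vertices $w_p,w_q,w_r$ of degree three in the faces $wq'r'$, $wp'r'$, $wp'q'$, respectively.
\end{itemize}
The result is a triangulation $T$ with 40 vertices, 76 faces and maximum degree seven.

The vertex--face incidence graph of $T$ is the dual of its medial graph, so it is planar and 3-connected. In every cap and for every $z\in\{w_p,w_q,w_r\}$, choose one of the two faces containing $w$ and $z$. Substitute the cube fragment for this face so that $w$ and $z$ are joined to adjacent ports. Finally delete the vertex representing $a_0a_1a_2$. This gives a fragment $X$ with ports $a_0,a_1,a_2$. Each of the other 75 faces $f$ is represented in $X$ by a subgraph $X_f$, which is a single vertex or a cube. When $X$ is substituted into a graph, the largest degree of a vertex of $X$ is seven.

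Our results are as follows. The graphs in the first three are built from $X$.

\begin{theorem}\label{thm:minor}
For every planar graph $N$ there are infinitely many $3$-connected planar graphs $G$ of maximum degree seven such that $G$ is prism-hamiltonian and every prism-hamiltonian spanning subgraph of $G$ has $N$ as a minor. For $N=K_4$, these graphs have no spanning good even cactus.
\end{theorem}

\begin{theorem}\label{thm:subcubic}
There are infinitely many $3$-connected planar graphs of maximum degree seven that have a spanning good even cactus but no subcubic one.
\end{theorem}

\begin{theorem}\label{thm:cubic}
There are infinitely many $3$-connected planar graphs of maximum degree seven that are not prism-hamiltonian. For $3$-connected planar graphs of maximum degree seven, deciding prism-hamiltonicity and deciding the existence of a spanning good even cactus are both NP-complete.
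\end{theorem}

\begin{theorem}\label{thm:four}
Every $3$-connected planar graph of maximum degree at most four has a spanning good even cactus, and hence is prism-hamiltonian.
\end{theorem}

Section~\ref{sec:pre} establishes two properties of $X$. Theorems~\ref{thm:minor}--\ref{thm:cubic} are deduced in Section~\ref{sec:seven}. Section~\ref{sec:four} is independent of these and proves Theorem~\ref{thm:four}.

\subsection{Preliminaries}\label{sec:pre}

The first lemma says that a Hamilton cycle of a prism can enter $X$ only once.

\begin{lemma}\label{lem:once}
Let $G$ be a graph into which $X$ has been substituted, and let $\Gamma$ be a Hamilton cycle of $G\square K_2$. Then the vertices of $X\square K_2$ induce a single subpath of $\Gamma$.
\end{lemma}

\begin{proof}
A \emph{visit} of a face $f$ is a component of the subgraph of $\Gamma$ induced by $X_f\square K_2$. Let $m$ be the total number of visits, $k$ the number of vertical edges of $\Gamma$ at vertices of $T$, and $\ell$ the number of edges of $\Gamma$ leaving $X\square K_2$. The set $V(T)$ is independent in $X$ and contains the ports. Summing the degrees in $\Gamma$ over $V(T)\times\{\alpha,\beta\}$ therefore gives
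\[
160=2m+2k+\ell .
\]
Each of the 75 faces has a visit. We show that in each of the four caps, one of the nine faces inside $p'q'r'$ has a second visit, or $\Gamma$ uses the vertical edge at one of $w,w_p,w_q,w_r$. It follows that $m+k\ge79$, so $\ell\le2$, as required.

Suppose that some cap has neither property. Let $z\in\{w_p,w_q,w_r\}$. The four edges of $\Gamma$ at the two copies of $z$ go to the three visits of the faces around $z$, so some visit $P_2$ receives two of them. No proper subgraph of $\Gamma$ is a cycle. Hence these two edges come from different copies of $z$, and the other two edges go to two different visits $P_1,P_3$. Thus $\Gamma$ has a subpath
\[
P_1,\ (z,\gamma),\ P_2,\ (z,\delta),\ P_3\qquad\text{with }\{\gamma,\delta\}=\{\alpha,\beta\}.
\]
We obtain three such subpaths, one for each $z$, and together they contain all neighbours of the copies of $w$ outside $\{w\}\times\{\alpha,\beta\}$. The same argument, applied to $w$, shows that one of them has its two ends joined in $\Gamma$ to $(w,\alpha)$ and $(w,\beta)$.

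For this subpath, $P_1$ and $P_3$ visit the two faces containing $w$ and $z$. One of them is a vertical edge, so it changes the layer. The other is a Hamilton path in the prism over a cube. That prism is bipartite and has even order, so the ends of the path have different colours. They are copies of adjacent ports, and therefore lie in the same layer. The passage from $(z,\gamma)$ to $(z,\delta)$ changes the layer once more. So the subpath starts and ends in the same layer, a contradiction.
\end{proof}

A \emph{comb} is a tree consisting of a path, the \emph{spine}, and pairwise disjoint paths, the \emph{teeth}, each of which meets the spine in exactly one of its ends.

\begin{lemma}\label{lem:comb}
For any two ports $a,b$ and either parity, $X$ has a spanning comb whose spine joins $a$ to $b$ and has length of that parity. For all $\gamma,\delta\in\{\alpha,\beta\}$, the prism $X\square K_2$ has a Hamilton path from $(a,\gamma)$ to $(b,\delta)$.
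\end{lemma}

\begin{proof}
We write $u\via{f}v$ for a path from $u$ to $v$ whose interior is a Hamilton path of $X_f$. When $X_f$ is a cube we use this only between adjacent ports, where such a path exists. To \emph{hang} $f$ at $u$ is to add a tooth consisting of $u$ and a Hamilton path of $X_f$.

We first cross a cap in $pqr$ from $p$ to $q$. Write $\{f,f'\}=\{ww_pq',ww_pr'\}$ and $\{g,g'\}=\{ww_qp',ww_qr'\}$. Use the spine
\[
p\via{prq'}q'\via{q'r'w_p}w_p\via{f}w\via{g}w_q\via{p'r'w_q}p'\via{p'r'q}r'\via{pqr'}q .
\]
Hang $p'q'r$ at $q'$, $f'$ at $w_p$, $g'$ at $w_q$, $ww_rp'$ at $p'$, $q'r'p$ at $r'$, and $qrp'$ at $r$. Add the tooth $w\via{ww_rq'}w_r$, extended by the face $p'q'w_r$. This covers the seven new vertices and the fifteen faces of the cap. Among $p,q,r$, only $r$ receives a tooth. Exactly one of $X_f,X_{f'}$ is a cube, so interchanging $f$ and $f'$ changes the parity of the spine. The crossing works for any naming of the corners and any choice of the cubes.

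By shifting indices we may thus assume that $a=a_0$ and $b=a_1$. Take the spine
\begin{align*}
a_0&\via{\mathrm{cap}}b_0\via{b_0c_0d_0}c_0\via{c_0d_2d_0}d_0\via{\mathrm{cap}}d_2\via{c_2d_1d_2}d_1\via{b_1c_2d_1}c_2\\
&\via{b_2c_2d_2}b_2\via{\mathrm{cap}}a_2\via{a_2b_1c_2}b_1\via{b_1c_1d_1}c_1\via{\mathrm{cap}}a_1 .
\end{align*}
The four caps put teeth at $c_0,d_1,c_2,b_1$. Hang the eight remaining faces as follows.
\[
\begin{array}{c|cccccccc}
\text{face}&a_0a_1b_0&a_1b_0c_1&c_1d_0d_1&b_2c_0d_2&a_0b_2c_0&a_2a_0b_2&b_0c_1d_0&a_1a_2b_1\\\hline
\text{at}&a_0&b_0&d_0&d_2&b_2&a_2&c_1&a_1
\end{array}
\]
This is a spanning comb, and its parity can be adjusted in any one cap.

For the last assertion, follow the spine in the prism, changing layers at every spine vertex. At a vertex with a tooth, make the change by running along the tooth in one layer and back in the other. The parity of the spine determines the final layer.
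\end{proof}

\subsection{Proofs of Theorems~\ref{thm:minor}, \ref{thm:subcubic} and~\ref{thm:cubic}}\label{sec:seven}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $H$ be a 3-connected cubic planar graph, and obtain $G$ by substituting $X$ for every vertex. If $G$ is prism-hamiltonian, then Lemma~\ref{lem:once} yields a Hamilton cycle of $H$. Conversely, given a Hamilton cycle of $H$, join the spines of combs from Lemma~\ref{lem:comb} along it so that they form an even cycle. The result is a spanning good even cactus of $G$. So both properties of $G$ are equivalent to the hamiltonicity of $H$. There are infinitely many non-hamiltonian choices of $H$, obtained from Tutte's graph~\cite{Tutte1946} by repeatedly replacing a vertex by a triangle. Finally, deciding hamiltonicity of 3-connected cubic planar graphs is NP-complete~\cite{GJT}.
\end{proof}

For the other two theorems we use Tutte's fragment $F$~\cite{Tutte1946}. It comes from a cubic graph, and its ports $a,b,c$ have the following property: $F$ has Hamilton paths from $a$ to $b$ and from $a$ to $c$, but none from $b$ to $c$.

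Let $H$ be a 3-connected plane graph with all degrees three or four, whose vertices of degree four form a non-empty independent set $U$. Let $M$ be a connected spanning subgraph of $H$ in which the vertices of $U$ have degree four and all others have degree two. Replace each vertex outside $U$ by a triangle. Then substitute $F$ for each of the two vertices of the triangle that meet an edge of $M$, attaching this edge to the port $a$. We call the subgraph that replaces the original vertex a \emph{gate}. It has a Hamilton path between its two ports $a$. Let $H'$ be the resulting graph, and obtain $G(H,M)$ by substituting $X$ for every vertex of $H'-U$. This graph is planar and 3-connected, and has maximum degree seven.

\begin{lemma}\label{lem:force}
The graph $G=G(H,M)$ is prism-hamiltonian, and every prism-hamiltonian spanning subgraph of $G$ contains a subdivision of $M$. If every block of $M$ is a cycle, then $G$ has a spanning good even cactus.
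\end{lemma}

\begin{proof}
Take an Euler tour of $M$ and route it through each gate by a Hamilton path. This closed walk in $H'$ meets each vertex of $U$ twice and every other vertex once. Assign $(u,\alpha)$ and $(u,\beta)$ to the two passages through each $u\in U$. Between consecutive passages through $U$ there is at least one copy of $X$, so Lemma~\ref{lem:comb} lifts the walk to a Hamilton cycle of $G\square K_2$. If the blocks of $M$ are cycles, use the combs themselves and adjust one parity on each cycle. This gives a spanning good even cactus.

Now let $\Gamma$ be any Hamilton cycle of $G\square K_2$. By Lemma~\ref{lem:once}, it projects to a closed walk $W$ in $H'$ that meets each vertex of $U$ at most twice and every other vertex exactly once. In particular, $W$ uses each edge of $H'-U$ at most once.

Every edge $e$ of $M$ is attached to the port $a$ of some copy of $F$. The other two edges leaving this copy lie in $H'-U$. If $W$ avoided $e$, it would therefore traverse the copy along a Hamilton path from $b$ to $c$, which is impossible. So $W$ uses every edge of $M$. It uses each exactly once, because $W$ has at most four edges at a vertex of $U$, counted with multiplicity. The third edge leaving a gate lies in $H'-U$, and $W$ crosses every edge cut an even number of times. Hence that edge is unused.

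Thus $\Gamma$ passes through the prism over each expanded gate once, entering and leaving along the two edges of $M$. The projection of $\Gamma$ to $G$ consequently contains a subdivision of $M$.
\end{proof}

To \emph{refine} a pair $(H,M)$, take two edges that are consecutive around a vertex of degree four, subdivide each once in both $H$ and $M$, and join the two new vertices in $H$. This preserves planarity and 3-connectivity. Repeated refinement makes the vertices of degree four independent, and it can be continued indefinitely.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Extend $N$ to a plane triangulation on at least four vertices, and truncate every vertex to obtain a 3-connected cubic plane graph. Its line graph $L$ is planar, 3-connected and 4-regular. Moreover, $L$ has $N$ as a minor: the branch set of a vertex consists of the edges of its truncation cycle, and each original edge is added to the branch set of one of its ends. Refining $(L,L)$ gives infinitely many pairs $(H,M)$ to which Lemma~\ref{lem:force} applies, with $M$ a subdivision of $L$. The last assertion holds because a good even cactus is prism-hamiltonian and has no $K_4$ minor.
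\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Let $H$ be the wheel with four spokes and let $M$ consist of two triangles sharing only the hub. Refine this pair any number of times. By Lemma~\ref{lem:force}, $G(H,M)$ has a spanning good even cactus. Every such cactus is prism-hamiltonian, so it contains a subdivision of $M$ and has a vertex of degree four.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Throughout this section, $G$ is a 3-connected plane graph of maximum degree at most four. A \emph{cover} of a graph, \emph{rooted in} a vertex set $R$, is a spanning subgraph in which each component is a good even cactus with a free vertex in $R$.

A \emph{patch} is a connected induced subgraph $D\ne G$ such that all other vertices of $G$ lie in the outer face of $D$. Its \emph{contacts} are the vertices with a neighbour outside $D$. By 3-connectivity, every 2-connected block of a patch is a patch. Also, a 2-connected patch has at least three contacts, all on its outer cycle. Two contacts are \emph{consecutive} if they are joined by an arc of the outer cycle with no contact in its interior.

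For a cycle $C$, let $G_C$ consist of $C$ and everything inside it. The components of $G_C-V(C)$ are the \emph{inner components} of $C$. Each is a patch with at least three neighbours on $C$. For $v\in V(C)$, let $\iota(v)\le2$ be the number of neighbours of $v$ strictly inside $C$. A set $Z\subseteq V(C)$ is \emph{admissible} if $\sum_{z\in Z}\iota(z)\le3$ and no inner component has all its neighbours in $Z$. The second condition is automatic when the sum is at most two.

We prove three lemmas together.

\begin{lemma}\label{lem:block}
Let $x,s$ be consecutive contacts of a $2$-connected patch $B$, and let $y$ be any contact. Then $B$ has a cover rooted in $\{x,s\}\setminus\{y\}$ in which $y$ is free.
\end{lemma}

Taking $y=s$ gives a spanning good even cactus of $B$ in which $x$ is free.

\begin{lemma}\label{lem:demand}
Let $D$ be an inner component of a cycle $C$. There are pairwise disjoint sets of edges between $D$ and $C$, called \emph{demands}, such that one of the following holds.
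\begin{itemize}
\item[(I)] There is one demand. It consists of all edges between $D$ and $C$, and for each of them $D$ has a cover rooted at its end in $D$.
\item[(II)] There are at least two demands, each of size at least two. Whenever a set of edges meets all demands but at most one, $D$ has a cover rooted in the ends of these edges.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:disc}
Let $C$ be an even cycle and $Z\subseteq V(C)$ admissible. Then $G_C$ has a spanning good even cactus in which the vertices of $Z$, and all $v\in V(C)$ with $\iota(v)=0$, are free.
\end{lemma}

The proof of Lemma~\ref{lem:demand} uses Lemma~\ref{lem:block} for the blocks of $D$. The proof of Lemma~\ref{lem:disc} uses Lemma~\ref{lem:demand} for the inner components of $C$. The proof of Lemma~\ref{lem:block} uses Lemma~\ref{lem:disc} only for cycles of $B$, whose inner components are smaller than $B$. So all three follow by induction on $|V(B)|$.

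\begin{proof}[Proof of Lemma~\ref{lem:demand}]
If $D$ is a single vertex, (I) is trivial. If $D$ is 2-connected, (I) follows from Lemma~\ref{lem:block}. Otherwise define demands as follows.
\begin{itemize}
\item For each vertex of degree one in $D$, its edges to $C$ form a demand.
\item For each 2-connected block $B$, fix a cut vertex $x_B$ of $D$ in $B$. Let $s^+,s^-$ be the two contacts of $B$ consecutive with $x_B$. If neither is a cut vertex of $D$, then one edge from $s^+$ to $C$ and one from $s^-$ to $C$ form a demand.
\end{itemize}
Every end block yields a demand, so there are at least two.

Let a set of edges from the demands meet all but at most one of them, and let $R$ be the set of its ends in $D$. No vertex of $R$ is a cut vertex. Root the block tree at the block or vertex belonging to the missed demand, or to an arbitrary demand if none is missed. Working upwards, we show that for each non-root block $B$ with parent vertex $y$, the union of $B$ and the blocks below it has a cover $K_B$ rooted in $R\setminus\{y\}$ in which $y$ is free.

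Let $q$ be a cut vertex that is a child of $B$. Since $q$ has degree at most four, at most one of its child blocks is 2-connected. Let $B'$ be that block if it exists, and any child block otherwise. Let $K_q$ be the union of $K_{B'}$ and the graphs $K_{B''}-q$ for the other child blocks $B''$, which are edges. Then $K_q$ covers $q$ and everything below it, is rooted in $R$, and has $q$ free. If $B'$ is an edge, then $q$ is a pendant vertex of $K_q$.

Suppose first that $B$ is an edge $yq$. If $q$ has degree one in $D$, then $q\in R$ and we take $K_B=B$. Otherwise we add $yq$ to $K_q$.

Now let $B$ be 2-connected. Some $s\in\{s^+,s^-\}$ is a cut vertex or belongs to $R$. Lemma~\ref{lem:block}, applied to $x_B,s,y$, gives a cover $J$ of $B$ in which $y$ is free and every root is a child cut vertex or belongs to $R$. Suppose that a child cut vertex $q$ with a 2-connected child block is not free in $J$. Then $q$ has exactly two edges in $B$, and both are blocks of $J$. Delete the one leading to the root of its component, and make $q$ the root of its new component. After doing this wherever necessary, replace $K_q$ by $K_q-q$ for each child cut vertex $q$ that is still not free in $J$. Every such $q$ is pendant in $K_q$. The union of $J$ and all the $K_q$ is the required cover $K_B$.

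If the root of the block tree is a vertex of degree one, we are done. If it is a block $B$, take for $J$ a spanning good even cactus of $B$ rooted at $x_B$, and attach the $K_q$ in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Form a bipartite graph with the demands of all inner components on one side. On the other side put $V(C)\setminus Z$ and one dummy vertex for each component of type (II). Join a demand to the ends of its edges in $V(C)\setminus Z$, and to the dummy of its component if there is one.

Consider $k\ge1$ demands. At most three of their edges meet $Z$, and each vertex of $C$ meets at most two. If one of the demands has type (II), they have at least $\lceil(2k-3)/2\rceil+1=k$ neighbours, counting a dummy. Otherwise they have at least $\lceil(3k-3)/2\rceil$ neighbours, which is at least $k$ for $k\ge2$. The remaining case $k=1$ follows from admissibility.

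By Hall's theorem, we can choose an edge from each demand, except at most one in each component of type (II), so that the chosen edges have distinct ends in $V(C)\setminus Z$. Take the covers given by Lemma~\ref{lem:demand}, and join each of their components to $C$ by one chosen edge at a root.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By symmetry, assume $y\ne x$. Let $O$ be the outer cycle of $B$. We begin with two facts.

\medskip\noindent\textbf{Claim 1.} \emph{Let $Q\subseteq B$ be connected, and suppose that its $2$-connected blocks are bipartite patches. If distinct vertices $p,q$ of $Q$ both have neighbours in $G-V(Q)$, then $Q[p,q]$ has a spanning good even cactus in which $p$ and $q$ are free.}

\smallskip
In each 2-connected block of $Q[p,q]$, the two vertices through which the chain enters and leaves are contacts of that block. They lie on its even outer cycle and have $\iota\le1$. Apply Lemma~\ref{lem:disc} to each such block and take the union with the edge blocks.

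\medskip\noindent\textbf{Claim 2.} \emph{Let $Q$ be a connected bipartite induced subgraph of $B$ with at least two vertices. Let $v\in V(Q)$ and $c\in V(B)\setminus V(Q)$. Suppose that $c$ is the only neighbour of $Q-v$ in $B-V(Q)$, and that $B$ has a contact outside $Q+c$. Then $Q$ is a patch and a chain starting at $v$, and it has a spanning good even cactus in which $v$ is free.}

\smallskip
Since $B-v$ is connected, so is $B-V(Q)$. The latter contains a contact of $B$, so $Q$ is a patch. Let $L$ be an end block of $Q$ with cut vertex $z$ such that $v\notin V(L-z)$. The only neighbours of $L-z$ in the rest of $B$ are $z$ and $c$. By 3-connectivity, $L-z$ contains a contact of $B$, so $O$ has an edge from $c$ to $L-z$. If there were two such blocks, the path $O-c$ would have both ends in $Q-v$. It can leave or re-enter $Q$ only through $v$, so it would lie in $Q$. This contradicts the existence of a contact outside $Q+c$. Hence $Q$ is a chain from $v$ to a neighbour of $c$. As $c$ is not a cut vertex of $B$, the vertex $v$ has a neighbour outside $Q$. Now Claim~1 applies.

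\medskip\noindent\textbf{Case I.} \emph{The vertex $x$ lies on an even cycle of $B$.}

Choose such a cycle $C$ whose closed disc is maximal under inclusion. If $G_C$ spans $B$, apply Lemma~\ref{lem:disc} with $Z=\{x,y\}$. So assume that it does not.

An \emph{ear} is a path of $B$ outside $C$ that meets $C$ exactly in its two ends. If we enlarge $C$ to a 2-connected subgraph by adding material outside $C$, the new outer cycle contains $x$ and is therefore odd. In particular, the new bounded face created by a single ear is odd. It follows that we cannot enlarge $C$ so as to create exactly two new bounded faces, each bounded by an ear and an arc of $C$: both would be odd, and the outer cycle would be even.

A component of $B-V(G_C)$ with three neighbours on $C$ would give such an enlargement, by a subdivided claw. So each component $P$ has exactly two neighbours $u,v$ on $C$. By 3-connectivity, both $P$ and $B-V(P)-\{u,v\}$ contain contacts of $B$. Thus $O$ consists of an ear through $P$ and a $u$--$v$ path avoiding $P$, and \emph{both have a contact in their interior}. Two components would give two ears contained in $O$, again a forbidden enlargement. Hence $P$ is unique.

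The two $u$--$v$ arcs of $C$ have the same parity, so all ears through $P$ have the same parity. Consequently $P$, together with its edges to $u$ and $v$, is bipartite. Indeed, two disjoint paths from $\{u,v\}$ to an odd cycle would give ears of both parities. We record three consequences.
\begin{itemize}
\item[(a)] For $t\in\{u,v\}$, the graph $P+t$ has a spanning good even cactus with $t$ free. This is Claim~2.
\item[(b)] If $y\in V(P)$, then $V(P)\cup\{u,v\}$ is spanned by two disjoint good even cacti, one containing $u$ and the other $v$, with $u,v,y$ free. To see this, apply Claim~1 to $(P+u)[u,y]$. The rest $P'$ of $P$, if non-empty, lies beyond a cut vertex $c$ of the chain $P+u$. Apply Claim~2 to $P'+v$.
\item[(c)] Let $p,q$ be distinct contacts of $B$ on $C$ with $\{p,q\}\ne\{u,v\}$. Then $\{p,q,t\}$ is admissible for some $t\in\{u,v\}\setminus\{p,q\}$, and $\{r,u,v\}$ is admissible for some $r\in\{p,q\}\setminus\{u,v\}$.
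\end{itemize}
To prove (c), note that $p,q,u,v$ all have $\iota\le1$. If the two pairs share a vertex, it has $\iota=0$, and their union is admissible. Otherwise, an inadmissible triple is exactly the neighbourhood of an inner component. Two intersecting triples cannot both be such neighbourhoods, since $\iota\le1$.

We distinguish three subcases.

\smallskip
\emph{Subcase 1: $y\in V(C)$ and $\{x,y\}\ne\{u,v\}$.} Apply Lemma~\ref{lem:disc} to an admissible set $\{x,y,t\}$ given by (c), and attach the cactus from (a) at $t$. Use $x$ as the root.

\smallskip
In the other two subcases, $y\in V(P)$ or $\{x,y\}=\{u,v\}$. Note that $u$ and $v$ are not consecutive contacts.

\smallskip
\emph{Subcase 2: $s\in V(C)$.} Then $y\ne s$ and $\{x,s\}\ne\{u,v\}$. Apply Lemma~\ref{lem:disc} to an admissible set $\{r,u,v\}$ with $r\in\{x,s\}\setminus\{u,v\}$. If $y\in V(P)$, attach the cacti from (b). Otherwise attach the cactus from (a) at $x$. Use $r$ as the root.

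\smallskip
\emph{Subcase 3: $s\in V(P)$.} Name $u$ and $v$ so that the contact-free arc of $O$ from $x$ to $s$ enters $P$ by an edge $uu'$. Then $x\ne v$, since this arc cannot contain the $u$--$v$ path of $O$ avoiding $P$.

If $u$ has two neighbours in $P$, then $\iota(u)=0$ and $u$ is not a contact of $B$. Hence $y\in V(P)$ and $x\notin\{u,v\}$. Apply Lemma~\ref{lem:disc} to $\{x,u,v\}$, attach the cacti from (b), and use $x$ as the root.

Otherwise $u'$ is the only neighbour of $u$ in $P$. Put $Q=P+v$, and let $K_0$ be the cactus given by Lemma~\ref{lem:disc} for $Z=\{x,v\}$. We finish this situation together with Case~II.

\medskip\noindent\textbf{Case II.} \emph{No even cycle of $B$ contains $x$.}

Then $x$ has degree two in $B$. Otherwise three of its edges extend to a theta graph in which $x$ has degree three, and one of the three cycles is even. Also, $B-x$ is bipartite, since a fan of two paths from $x$ to an odd cycle would give cycles through $x$ of both parities. Put $u=v=x$, and let $uu'$ be the first edge of the contact-free arc from $x$ to $s$. Let $Q$ be $B$ with this edge deleted, and let $K_0$ be the single vertex $x$.

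\medskip\noindent\textbf{Completion of Subcase 3 and Case II.} In both situations the following hold.
\begin{itemize}
\item $Q$ is connected and bipartite, contains $s$ and $y$, and its 2-connected blocks are patches.
\item $uu'$ is the only edge of $B$ that is not in $Q$ and meets $Q-v$.
\item $K_0$ spans the rest of $B$, meets $Q$ only in $v$, and has $x$ and $v$ free.
\end{itemize}
Let $L$ be an end block of $Q$ with cut vertex $z$ and $v\notin V(L-z)$. Since $B$ is 2-connected, $L-z$ contains $u'$, so there is at most one such block. By 3-connectivity, $L-z$ contains a contact of $B$. The cycle $O$ enters $L-z$ at $u'$ and leaves it for good at $z$, so the first contact $s$ lies in $L-z$. Therefore $Q$ is a chain from $s$ to $v$. This is also true if $Q$ is a single block.

If $y=s$, apply Claim~1 to $Q=Q[s,v]$, add $K_0$, and use $x$ as the root.

If $y=v$, we are in Subcase~3. As $v$ is a contact, it has only one neighbour in $P$. Apply Claim~1 to $Q[s,v]$ and delete the pendant vertex $v$. The resulting cactus, rooted at $s$, and $K_0$, rooted at $x$, form the required cover.

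Finally let $y\notin\{s,v\}$, and let $K_1$ be the cactus given by Claim~1 for $Q[s,y]$. Suppose that $v$ belongs to $Q[s,y]$. Then its block is 2-connected, so we are in Subcase~3, and $v$ has exactly two neighbours in that block. It therefore has $\iota(v)=0$ with respect to the outer cycle of the block, and is free in $K_1$ by Lemma~\ref{lem:disc}. Thus $K_0\cup K_1$, rooted at $x$, is the required cover.

If $v$ does not belong to $Q[s,y]$, let $Q'=Q-V(Q[s,y])$. This graph contains $v$ and lies beyond a cut vertex $c\ne s$ of $Q$. It is a single vertex or satisfies Claim~2, with $s$ as the outside contact. So it has a spanning good even cactus $K_2$ with $v$ free. Then $K_0\cup K_2$, rooted at $x$, and $K_1$, rooted at $s$, form the required cover.
\end{proof}

To complete the proof of Theorem~\ref{thm:four}, let $z$ be a vertex on the outer face of $G$. Then $G-z$ is a 2-connected patch whose contacts are the neighbours of $z$. By Lemma~\ref{lem:block}, it has a spanning good even cactus in which some neighbour $x$ of $z$ is free. Adding the edge $xz$ gives a spanning good even cactus of $G$. \qed

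\end{document}
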